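\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage[letterpaper]{geometry}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\der}{\operatorname{Der}}
\newcommand{\Hit}{\operatorname{Hit}}
\newcommand{\ST}{\mathcal{ST}}
\newcommand{\Bad}{\operatorname{Bad}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\one}{\mathbf 1}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\title{Steenrod harmonics and deformed Solomon--Terao algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
Replacing the power sums by the operators $\sum_i x_i^k(1+qx_i\partial_i)$ deforms the coinvariant ring of $\mathfrak S_n$. We show for $n\ge2$ that the deformed space is the graded regular representation if and only if $q$ is not of the form $-a/b$ with $1\le a\le n\le b$. This proves the conjecture of Hivert and Thi\'ery, including Wood's rational hit conjecture, in the sharp form proposed by D'Adderio and Moci. We give monomial bases by deforming the Solomon--Terao algebras of certain free arrangements. We also prove the conjecture of Bergeron, Borie and Thi\'ery for $G(m,p,n)$ in one set of variables and for $\mathfrak S_n$ in two sets, where the deformed diagonal harmonics have dimension $(n+1)^{n-1}$.
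\end{abstract}
\maketitle

\section{Introduction}
Write $S=\C[x_1,\ldots,x_n]$, and let $\mathfrak S_n$ permute the variables. The quotient $R_n$ of $S$ by the power sums $p_k=x_1^k+\cdots+x_n^k$, $k\ge1$, is the \textit{coinvariant ring}. It is a graded version of the regular representation, and it has a basis consisting of the \textit{staircase monomials} $x_1^{a_1}\cdots x_n^{a_n}$ with $a_i\le n-i$.

Motivated by the hit problem for the Steenrod algebra, Wood (\cite{Wood97}, \cite{Wood98}) studied the vector fields $\sum_i x_i^{k+1}\partial_i$ in characteristic zero. His \textit{rational hit conjecture} predicts that the quotient of the ideal $x_1\cdots x_nS$ by the images of these operators looks like $R_n$, up to a shift of degree. Hivert and Thi\'ery \cite{HT} placed both quotients in one family. For $q\in\C$, set
\[
P_{q,k}=\sum_{i=1}^n x_i^k(1+qx_i\partial_i),\qquad \Hit_q=\sum_{k\ge1}P_{q,k}(S),\qquad R_{n,q}=S/\Hit_q.
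\]
The value $q=0$ gives $R_n$ and the value $q=1$ gives Wood's quotient. The graded dual of $R_{n,q}$ is the space of \textit{$q$-harmonics}. Certain negative rational parameters must be avoided. With $a,b$ ranging over integers, put
\[
\Bad_n=\{-a/b:1\le a\le n,\ a\le b\},\qquad \Sing_n=\{-a/b:1\le a\le n\le b\}.
\]
The fractions need not be in lowest terms. For instance, $-3/4$ lies in $\Bad_5$ but not in $\Sing_5$.

\begin{conjecture}[Hivert--Thi\'ery \cite{HT}]\label{conjHT}
If $q\notin\Bad_n$, then $R_{n,q}\cong R_n$ as graded $\mathfrak S_n$-modules.
\end{conjecture}

Hivert and Thi\'ery showed by specialization that $\dim R_{n,q}\le n!$ for generic $q$. Further partial results are due to Bergeron, Garsia and Wallach \cite{BGW} and to D'Adderio and Moci \cite{DM}. The latter found extra $q$-harmonics for the parameters in $\Sing_n$, and proposed that there are no other exceptions.

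\begin{conjecture}[D'Adderio--Moci \cite{DM}]\label{conjDM}
For $n\ge2$, we have $R_{n,q}\cong R_n$ as graded $\mathfrak S_n$-modules if and only if $q\notin\Sing_n$.
\end{conjecture}

Bergeron, Borie and Thi\'ery \cite{BBT} extended the deformation to the reflection groups $G(m,p,n)$ and to several sets of variables. They conjectured that for generic $q$ the graded module never changes.

These questions are difficult because $\Hit_q$ is not an ideal. For $q=0$, Newton's identities make the operators with $k>n$ redundant, and the remaining ones form a regular sequence. For $q\neq0$ the operators do not commute, and it is not clear that any of the relations among them survive.

In this paper we prove Conjectures \ref{conjHT} and \ref{conjDM} (Theorems \ref{HTtheorem} and \ref{DMtheorem}). We prove the conjecture of \cite{BBT} for all $G(m,p,n)$ in one set of variables (Theorem \ref{wreath}), and for $\mathfrak S_n$ in two sets of variables (Theorem \ref{diagonal}).

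Our approach comes from the study of superspace coinvariants. Bhattacharya \cite{Bh}, building on Rhoades--Wilson \cite{RW} and Angarone--Commins--Karn--Murai--Rhoades \cite{ACKMR}, transfers a quotient with no usable Gr\"obner theory to a family of colon ideals. He identifies these with Solomon--Terao ideals of free arrangements, and obtains a basis by deleting one hyperplane at a time. We show that an invertible rescaling of monomials carries $\Hit_q$ to the image of the derivation module of a free arrangement under a first-order operator (Lemma \ref{transfer}). Although that image is still not an ideal, its source is a free $S$-module, and this restores the missing relations. A triangularity argument then bounds $R_{n,q}$ from above, a deformed Solomon--Terao complex bounds it from below, and the description of colon ideals by subarrangements persists (Theorem \ref{artin}).

There is closely related earlier work in a different language. For $q\ne0$, the space $R_{n,q}$ is the zeroth homology of the Lie algebra spanned by the vector fields $x^{k+1}\partial$, $k\geq 1$, with coefficients in a tensor product of modules of densities. Feigin and Fuchs \cite{FF} studied such homology away from resonances, where staircase monomials and linear conditions like those defining $\Bad_n$ already appear. Our results for one set of variables and $q\notin\Bad_n$ overlap with their analysis, although we do not use it. The resonant parameters needed for Conjecture \ref{conjDM}, and the case of two sets of variables, lie outside that setting.

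Section \ref{background} collects the results we quote. Section \ref{characterization} describes $\Hit_q$ in terms of derivations, and Sections \ref{upper} and \ref{lower} establish the two bounds. Section \ref{singular} determines the singular parameters. Section \ref{basis} treats staircase monomials and the groups $G(m,p,n)$, Section \ref{twosets} treats two sets of variables, and Section \ref{conclusion} lists what remains open.

\section{Background}\label{background}
We write $[n]=\{1,\ldots,n\}$ and $\vartheta_i=x_i\partial_i$. The standard basis of $\C^n$ is $\varepsilon_1,\ldots,\varepsilon_n$. For $B\subseteq[n]$ we put $x_B=\prod_{i\in B}x_i$ and $\one_B=\sum_{i\in B}\varepsilon_i$, and we abbreviate $\one_{[n]}$ to $\one$. A complex is \textit{acyclic} if its homology vanishes in positive homological degrees.

\subsection{Harmonics and semicontinuity}
For the bilinear form $\langle f,g\rangle=(f(\partial)g)(0)$, the adjoint of $P_{q,k}$ is $\sum_i(\partial_i^k+qx_i\partial_i^{k+1})$. The $q$-harmonics are the common kernel of these adjoints, so they form the graded dual of $R_{n,q}$. We work with quotients throughout. Treating $q$ as an indeterminate is equivalent to taking $q$ transcendental.

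\begin{lemma}\label{semi}
Let $G$ be a finite group, and let $\phi_t:M_1\to M_0$ be a map of finite-dimensional $G$-modules depending polynomially on $t\in\C^r$.
\begin{enumerate}
\item The multiplicities of the irreducibles in $\operatorname{coker}\phi_t$ all attain their minima on a dense Zariski open set. If $r=1$ and the family is defined over $\overline{\mathbb Q}$, this set contains every transcendental $t$.
\item Suppose $\phi_t$ is the last map of a polynomial family of complexes $\cdots\to M_2\to M_1\to M_0$ of such modules. If the complex is acyclic at $t_0$, then the minima are attained at $t_0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Work in one isotypic component. The rank of a matrix is maximal away from the common zeros of certain minors, which gives (1). The ranks of $M_2\to M_1$ and $\phi_t$ sum to at most $\dim M_1$ for generic $t$, and to exactly $\dim M_1$ at $t_0$. Both are therefore maximal at $t_0$, which gives (2).
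\end{proof}

\subsection{Hyperplane arrangements and Solomon--Terao algebras}
We identify the derivation $\sum_i g_i\partial_i$ with the vector $g=(g_1,\ldots,g_n)\in S^n$. For a central arrangement $\mathcal B$ in $\C^n$, the $S$-module $\der(\mathcal B)$ consists of those $g$ such that $\alpha$ divides $g(\alpha)$ whenever the linear form $\alpha$ defines a hyperplane of $\mathcal B$. By Saito's criterion \cite[Theorem 4.23]{OT}, any $n$ homogeneous, $S$-linearly independent elements of $\der(\mathcal B)$ whose degrees sum to $|\mathcal B|$ form a basis. The quotient of $S$ by the image of $\der(\mathcal B)$ under a homogeneous $S$-linear map $S^n\to S$ is called a \textit{Solomon--Terao algebra} (\cite{AMMN}, \cite{ACKMR}).

For $C\subseteq[n]$, let $\cA_C$ consist of the hyperplanes $x_i=x_j$ for all $i<j$ and the hyperplanes $x_i=0$ for $i\in C$. Put $\cA=\cA_{[n]}$ and
\[
v_k=(x_1^k,\ldots,x_n^k).
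\]
Each $v_k$ with $k\ge1$ lies in $\der(\cA)$, and $|\cA|=1+2+\cdots+n$. Saito's criterion gives
\begin{equation}\label{free}
\der(\cA)=\sum_{k\ge1}Sv_k=Sv_1\oplus\cdots\oplus Sv_n.
\end{equation}
In particular, $R_n$ is the Solomon--Terao algebra of $\cA$ for the map $g\mapsto\sum_i g_i$.

\subsection{Kostant's theorem}\label{kostantsection}
The following is needed only in Section \ref{singular}. Let $V$ have basis $u_1,\ldots,u_n$, and let $U=\C u_0\oplus V$. Regard $V$ as an abelian Lie subalgebra of $\mathfrak{gl}(U)$, where $v\in V$ sends $u_0$ to $v$ and kills $V$. We denote Schur functors by $\mathbb S_\lambda$.

\begin{theorem}[Kostant \cite{Ko}]\label{kostant}
Let $\lambda$ be a partition with at most $n+1$ parts, and let $0\le j\le n$. The $j$th homology of the Chevalley--Eilenberg complex $\mathbb S_\lambda U\otimes\bigwedge^\bullet V$ is the $GL(V)$-module $\mathbb S_{\lambda^{(j)}}V$, where
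\[
\lambda^{(j)}=(\lambda_1+1,\ldots,\lambda_j+1,\lambda_{j+2},\lambda_{j+3},\ldots).
\]
This module occurs exactly once in the whole complex.
\end{theorem}

\subsection{The isospectral Hilbert scheme}
The following is needed only in Section \ref{twosets}. The \textit{isospectral Hilbert scheme} $X_N$ is the reduced scheme of tuples consisting of an ideal $I\subseteq\C[x,y]$ of colength $N$ and an ordered list of the $N$ points of its support, with multiplicity. It is finite over the Hilbert scheme, and carries a tautological bundle $\mathcal T$ with fiber $\C[x,y]/I$.

\begin{theorem}[Haiman \cite{Ha01}, \cite{Ha02}; Brian\c con \cite{Br}]\label{haiman}
\leavevmode
\begin{enumerate}
\item The scheme $X_N$ is irreducible and Cohen--Macaulay of dimension $2N$. The locus where all $N$ points coincide has dimension $N+1$.
\item For $i>0$ and $j\ge0$ we have $H^i(X_N,\mathcal T^{\otimes j})=0$. The natural map
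\[
\C[(\C^2)^N]\otimes\C[x,y]^{\otimes j}\longrightarrow H^0(X_N,\mathcal T^{\otimes j})
\]
is surjective, and is an isomorphism when $j=0$.
\end{enumerate}
\end{theorem}

\section{A characterization of hit polynomials}\label{characterization}
For a later induction, we allow each variable its own weight. Given $q\in\C$ and $w\in\C^n$, define the commuting operators $N_i=w_i+q\vartheta_i$. Let $\Hit_{q,w}$ be the sum of the images of the operators $\sum_i x_i^kN_i$ for $k\ge1$, so that $\Hit_q=\Hit_{q,\one}$.

\begin{definition}
Define $\delta=\delta_{q,w}:S^n\to S$ by $\delta(g)=\sum_i N_i(g_i)$. The \textit{deformed Solomon--Terao space} of an arrangement $\mathcal B$ is the graded vector space
\[
\ST_{q,w}(\mathcal B)=S/\delta_{q,w}(\der(\mathcal B)).
\]
\end{definition}

For $q=0$ this is a Solomon--Terao algebra. In general $\delta$ is only $\C$-linear.

\begin{lemma}\label{transfer}
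Suppose $w_i+qj\ne0$ for all $i\in[n]$ and all integers $j\ge0$. Then $\Gamma=N_1\cdots N_n$ multiplies each monomial by a non-zero scalar, and
\[
\Gamma(\Hit_{q,w})=\delta_{q,w}(\der(\cA)).
\]
In particular, for $w=\one$ we obtain $R_{n,q}\cong\ST_{q,\one}(\cA)$ as graded $\mathfrak S_n$-modules.
\end{lemma}
\begin{proof}
The scalar attached to $x^a$ is $\prod_i(w_i+qa_i)$. Since $N_j$ commutes with $x_i$ for $j\ne i$, we have the operator identity $\Gamma x_i^kN_i=N_ix_i^k\Gamma$. Summing over $i$ gives
\[
\Gamma\Big(\sum_i x_i^kN_i f\Big)=\delta\big(\Gamma(f)\,v_k\big)\qquad(f\in S).
\]
As $\Gamma$ is bijective, the claim follows from \eqref{free}. When $w=\one$, the operator $\Gamma$ commutes with $\mathfrak S_n$.
\end{proof}

\section{Upper bound}\label{upper}
Lemma \ref{transfer} lets us replace the $v_k$ by any $S$-linear combinations of them. We use the vectors
\[
\gamma_k=(\vartheta_1e_k,\ldots,\vartheta_ne_k)=\sum_{j=1}^k(-1)^{j-1}e_{k-j}\,v_j\in\der(\cA),
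\]
where $e_k$ is the elementary symmetric polynomial. Take $w=\one$. The $i$th entry of $\gamma_k$ is the sum of the $x_B$ with $|B|=k$ and $i\in B$. Hence, for any monomial $x^c$,
\begin{equation}\label{relation}
\delta(x^c\gamma_k)=\sum_{|B|=k}\Big(k+q\sum_{i\in B}(c_i+1)\Big)x^cx_B.
\end{equation}
For example, when $n=3$,
\[
\delta(x_1\gamma_2)=(2+3q)x_1^2x_2+(2+3q)x_1^2x_3+(2+2q)x_1x_2x_3.
\]
The monomials in \eqref{relation} are those of $x^ce_k$, so we can imitate the classical straightening to descent monomials (\cite{GS}, \cite{ABR}) while keeping track of the leading coefficients.

Given a monomial $x^a$, let $\sigma\in\mathfrak S_n$ list the indices by weakly decreasing exponent, with ties listed by increasing index. Put $\lambda_k=a_{\sigma_k}$ and $\lambda_{n+1}=0$. Let $\chi_k=1$ if $k<n$ and $\sigma_k>\sigma_{k+1}$, and let $\chi_k=0$ otherwise. Then $\lambda_k-\lambda_{k+1}\ge\chi_k$ for all $k$. We call $x^a$ a \textit{descent monomial} if equality always holds. There is one descent monomial for each permutation, of degree equal to its major index. Thus there are $\dim(R_n)_d$ descent monomials of degree $d$.

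\begin{lemma}\label{descent}
Fix $d\ge0$. Suppose that $k+qb\ne0$ for all integers $k\in[n]$ and $b$ such that either $b\ge2k$ or $b=d\ge k$. Then the descent monomials of degree $d$ span $\ST_{q,\one}(\cA)_d$.
\end{lemma}
\begin{proof}
Compare monomials $x^a$ of degree $d$ using the lexicographic order on the pairs $(\sum_i a_i^2,\,-\sum_i ia_i)$. It suffices to reduce any $x^a$ that is not a descent monomial to strictly smaller monomials.

Choose $k$ with $\lambda_k-\lambda_{k+1}>\chi_k$. Let $T=\{\sigma_1,\ldots,\sigma_k\}$ and $x^c=x^a/x_T$. The permutation attached to $x^c$ is again $\sigma$. Among all $k$-subsets $B$, the set $T$ therefore maximizes $\sum_{i\in B}c_i$, and among the maximizers it is the only one with the smallest $\sum_{i\in B}i$. So every other monomial $x^cx_B$ in \eqref{relation} is strictly smaller than $x^a$.

The coefficient of $x^a$ in \eqref{relation} is $k+qb$, where $b=\lambda_1+\cdots+\lambda_k$. If $\lambda_k\ge2$, then $b\ge2k$. Otherwise $\lambda_k=1$ and $\lambda_{k+1}=0$, so $b=d\ge k$. In both cases the coefficient is non-zero.
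\end{proof}

\section{The deformed Solomon--Terao complex and lower bound}\label{lower}
We now extend $\delta$ to a deformation of the complex of Solomon and Terao \cite{ST}. Let $K_j\subseteq S\otimes\bigwedge^j\C^n$ be the $S$-span of the elements $v_{k_1}\wedge\cdots\wedge v_{k_j}$ with all $k_r\ge1$, graded by polynomial degree. By \eqref{free}, those with $k_1<\cdots<k_j\le n$ form an $S$-basis. Let $\iota_i$ denote contraction with the $i$th coordinate functional, and define
\[
\delta=\sum_{i=1}^n N_i\otimes\iota_i\quad\text{on }S\otimes\textstyle\bigwedge^\bullet\C^n.
\]

\begin{lemma}\label{complex}
For all $q$ and $w$, the pair $(K_\bullet,\delta)$ is a complex of graded vector spaces with $H_0=\ST_{q,w}(\cA)$.
\end{lemma}
\begin{proof}
The $N_i$ commute and the $\iota_i$ anticommute, so $\delta^2=0$. It remains to see that $\delta(K_j)\subseteq K_{j-1}$. Put $\omega=v_{k_1}\wedge\cdots\wedge v_{k_j}$. Let $\omega_r$ be obtained by omitting $v_{k_r}$, and for $s\ne r$ let $\omega_{r,s}$ be obtained from $\omega_r$ by replacing $v_{k_s}$ with $v_{k_r+k_s}$. We have $\iota_i\omega=\sum_r(-1)^{r-1}x_i^{k_r}\omega_r$ and $\sum_i x_i^k\vartheta_i(v_l)=l\,v_{k+l}$. The Leibniz rule now gives
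\begin{equation}\label{differential}
\delta(f\omega)=\sum_{r=1}^j(-1)^{r-1}\Big(\delta(fv_{k_r})\,\omega_r+qf\sum_{s\ne r}k_s\,\omega_{r,s}\Big),
\end{equation}
which lies in $K_{j-1}$.
\end{proof}

\begin{lemma}\label{lowerbound}
For all $q$, $w$ and $d$ we have $\dim\ST_{q,w}(\cA)_d\ge\dim(R_n)_d$. If $w=\one$ and equality holds, then the two spaces are isomorphic $\mathfrak S_n$-modules.
\end{lemma}
\begin{proof}
In degree $d$, the spaces $K_j$ are finite-dimensional and independent of the parameters, while $\delta$ depends linearly on $(q,w)$. At $(0,\one)$ we get the Koszul complex of the regular sequence $p_1,\ldots,p_n$, which is acyclic with $H_0=R_n$. Apply Lemma \ref{semi}(2), first with the trivial group and parameter $(q,w)$, and then with $G=\mathfrak S_n$, $w=\one$ and parameter $q$.
\end{proof}

The two bounds together prove Conjecture \ref{conjHT}.

\begin{theorem}\label{HTtheorem}
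If $q\notin\Bad_n$, then $R_{n,q}\cong R_n$ as graded $\mathfrak S_n$-modules, and the descent monomials give a basis of $R_{n,q}$.
\end{theorem}
\begin{proof}
Lemma \ref{descent} applies in every degree. With Lemma \ref{lowerbound}, it proves both statements for $\ST_{q,\one}(\cA)$. Since $-1/j\in\Bad_n$ for all $j\ge1$, Lemma \ref{transfer} carries them over to $R_{n,q}$.
\end{proof}

\section{The singular parameters}\label{singular}
For $q\in\Bad_n\setminus\Sing_n$, it will turn out that Lemma \ref{descent} fails only in a few isolated degrees $d<n$. We handle these by passing to degree $d-1$ in $n-2$ variables. The comparison is made first for a simpler complex.

\subsection{A degenerate complex}
Use the notation of Section \ref{kostantsection}, and give $u_k$ degree $k$. For $n'\le n$, let $C^{n'}_\bullet=U^{\otimes n'}\otimes\bigwedge^\bullet V$ be the Chevalley--Eilenberg complex. Define a $GL(V)$-equivariant map $\Pi:U\otimes U\to V$ by
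\[
v\otimes u_0\mapsto v,\qquad u_0\otimes v\mapsto -v,\qquad u_0\otimes u_0\mapsto0,\qquad v\otimes v'\mapsto0
\]
for $v,v'\in V$. It kills the image of the action of $V$ on $U\otimes U$. Applying it in tensor positions $i<j$ therefore gives a chain map $\Pi_{ij}:C^n\to V\otimes C^{n-2}$. Taking the coefficient of $u_1$ in the first factor gives a chain map $\pi_{ij}:C^n\to C^{n-2}$ of degree $-1$.

\begin{lemma}\label{degenerate}
\leavevmode
\begin{enumerate}
\item If $d\le n'$ and $j\ge2$, then $H_j(C^{n'})_d=0$.
\item If $n\geq 3$ and $d\le n-1$, then no non-zero class in $H_1(C^n)_d$ is killed by all of the maps $\pi_{ij}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Schur--Weyl duality and Theorem \ref{kostant} give
\[
H_j(C^{n'})=\bigoplus_{\lambda\vdash n'}L^\lambda\otimes\mathbb S_{\lambda^{(j)}}V,
\]
where $L^\lambda$ is the irreducible $\mathfrak S_{n'}$-module indexed by $\lambda$. A basis of $(\mathbb S_\nu V)_d$ is indexed by the semistandard tableaux of shape $\nu$ with entries in $[n]$ summing to $d$. If such a tableau exists, then $d\ge|\nu|+\nu_2$. For $\nu=\lambda^{(j)}$ with $j\ge2$, this bound is $n'+j-\lambda_{j+1}+\lambda_2+1>n'$, which proves (1).

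The common kernel in (2) is $\mathfrak S_n$-stable, so it has the form $\bigoplus_\lambda L^\lambda\otimes Z_\lambda$ with $Z_\lambda\subseteq(\mathbb S_{\lambda^{(1)}}V)_d$. Fix $\lambda$, put $\nu=\lambda^{(1)}$, and assume $(\mathbb S_\nu V)_d\ne0$. Here $|\nu|=n+1-\lambda_2$ and $\nu_2=\lambda_3$. The inequality $n-1\ge d\ge|\nu|+\nu_2$ forces $\lambda_2>\lambda_3$. So $\lambda$ has a column of height two. Removing it leaves a partition $\mu\vdash n-2$, and $\mu^{(1)}$ is $\nu$ with one box removed from the first row.

To a column of height $h$, attach the antisymmetrized tensor product of the first $h$ terms of the sequence $u_1,u_0,u_2,u_3,\ldots$. Let $t_\mu$ be the tensor product of these over the columns of $\mu$, and let
\[
t_\lambda=(u_1\otimes u_0-u_0\otimes u_1)\otimes t_\mu.
\]
Then $t_\lambda$ generates a copy of $\mathbb S_\lambda U$, and $t_\lambda\otimes u_1\in C^n_1$ is a highest weight vector for $GL(V)$ of weight $\nu$. By the last statement of Theorem \ref{kostant}, it is a cycle with non-zero class. This class generates a $GL(V)$-module $M=\ell\otimes\mathbb S_\nu V$, for some non-zero $\ell\in L^\lambda$. Likewise, the class of $t_\mu\otimes u_1$ generates a copy of $\mathbb S_{\mu^{(1)}}V$ in $H_1(C^{n-2})$. Since
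\[
\Pi_{12}(t_\lambda\otimes u_1)=2u_1\otimes(t_\mu\otimes u_1),
\]
the restriction of $\Pi_{12}$ to $M$ is the Cartan embedding $\mathbb S_\nu V\to V\otimes\mathbb S_{\mu^{(1)}}V$.

Up to a non-zero scalar, the transpose of $\pi_{12}:M\to\mathbb S_{\mu^{(1)}}V$ is therefore multiplication by $u_1^*$ in the multihomogeneous coordinate ring $\bigoplus_\kappa\mathbb S_\kappa V^*$ of the flag variety. This ring has a basis indexed by semistandard tableaux, in which a tableau stands for the product of the Pl\"ucker coordinates of its columns \cite[Chapters 8--9]{Fu}. In a tableau of shape $\nu$ with entries summing to $d$, the number of entries equal to $1$ is at least
\[
2|\nu|-d\ge n+3-2\lambda_2>\lambda_3=\nu_2.
\]
Thus some column consists of a single $1$, and the basis element is divisible by $u_1^*$. The transpose is surjective in degree $d$, so $\pi_{12}$ is injective on $M_d$. Hence $Z_\lambda=0$.
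\end{proof}

\subsection{Removing two variables}
Write $K^{n'}$ for the complex of Lemma \ref{complex} in $n'$ variables, with $w=\one$. We say that $(n',d)$ is \textit{regular} if $\dim H_0(K^{n'})_d=\dim(R_{n'})_d$.

\begin{lemma}\label{removal}
Suppose $1+qk\ne0$ for all integers $k\ge1$. Let $n\ge3$ and $1\le d\le n-1$. If $(n-2,d-1)$ is regular, then so is $(n,d)$.
\end{lemma}
\begin{proof}
Consider $K^{n'}$ in a degree $d'\le n'$. It has a basis of elements $x^av_{k_1}\wedge\cdots\wedge v_{k_j}$, and no index above $n'$ arises in \eqref{differential}. Define the \textit{length} of such an element to be $j+|\{i:a_i>0\}|$. By \eqref{differential}, $\delta$ does not increase length. Its length-preserving part $\delta^0$ removes a factor $v_k$ and multiplies by $(1+qk)x_i^k$, summed over the $i$ with $a_i=0$. The map
\[
x^av_{k_1}\wedge\cdots\wedge v_{k_j}\longmapsto\prod_{r}(1+qk_r)\cdot(u_{a_1}\otimes\cdots\otimes u_{a_{n'}})\otimes(u_{k_1}\wedge\cdots\wedge u_{k_j})
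\]
thus identifies $(K^{n'},\delta^0)$ with $C^{n'}$ in degree $d'$. By Lemma \ref{degenerate}(1), $H_j(K^{n'})_{d'}=0$ for $j\ge2$. The Euler characteristic does not depend on $q$, so it equals $\dim(R_{n'})_{d'}$. Therefore $(n',d')$ is regular if and only if $H_1(K^{n'})_{d'}=0$. This applies to both $(n,d)$ and $(n-2,d-1)$.

Under these identifications, $\pi_{ij}$ acts on polynomial coefficients by
\[
f\longmapsto\big((\partial_i-\partial_j)f\big)\big|_{x_i=x_j=0}
\]
and fixes the symbols $v_k$. It lowers length by exactly one. It also commutes with the full differential $\delta$. To see this from \eqref{differential}, note that it commutes with $N_lx_l^k$ for $l\ne i,j$, and that it kills $N_i(x_i^kf)+N_j(x_j^kf)$ for every $k\ge1$.

Suppose that $z\in K^n_1$ is a cycle of degree $d$ that is not a boundary. Choose $z$ in its class so that its longest component $z_0$ is as short as possible. Then $z_0$ is a $\delta^0$-cycle but not a $\delta^0$-boundary. By Lemma \ref{degenerate}(2), some $\pi_{ij}z_0$ is not a $\delta^0$-boundary. In particular it is non-zero, and is the longest component of $\pi_{ij}z$.

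By hypothesis, $\pi_{ij}z=\delta y$ for some $y\in K_2^{n-2}$. Choose $y$ so that its longest component $y_0$ is as short as possible. If $\delta^0y_0=0$, then $y_0=\delta^0y'$ for some $y'$ of the same length by Lemma \ref{degenerate}(1), and $y-\delta y'$ is a shorter choice. Hence $\delta^0y_0$ is the longest component of $\delta y$. This gives $\pi_{ij}z_0=\delta^0y_0$, a contradiction.
\end{proof}

\subsection{The classification}
We can now prove Conjecture \ref{conjDM}. That the parameters in $\Sing_n$ are exceptional is due to \cite{DM}, and we include a short argument for completeness.

\begin{theorem}\label{DMtheorem}
Let $n\ge2$. If $q\notin\Sing_n$, then $R_{n,q}\cong R_n$ as graded $\mathfrak S_n$-modules. If $q\in\Sing_n$, then $\dim R_{n,q}>n!$.
\end{theorem}
\begin{proof}
Let $q\notin\Sing_n$. By Theorem \ref{HTtheorem}, we may assume that $q=-a/b$ in lowest terms, with $a\le n$ and $a\le b$. Put $h=\lfloor n/a\rfloor$. Since $q=-ha/hb$ is not in $\Sing_n$, we have
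\[
hb<n<(h+1)a\le 2ha.
\]
It follows that $a\ne1$, so that $2\le a<b<2a$ and $n\ge4$. In particular, Lemmas \ref{transfer} and \ref{removal} apply.

The integer solutions of $k+qb'=0$ with $k\in[n]$ are the pairs $(k,b')=(ja,jb)$ with $1\le j\le h$, and they all satisfy $b'<2k$. By Lemmas \ref{descent} and \ref{lowerbound}, the pair $(n',d)$ is regular whenever $n'\le n$ and $d\notin\{b,2b,\ldots,hb\}$. If $d$ is one of the excluded degrees, then $d\le n-1$ and $d-1$ is not excluded. Lemma \ref{removal} shows that $(n,d)$ is regular in this case too. The first statement now follows from Lemmas \ref{lowerbound} and \ref{transfer}.

Next let $q=-a/b$ with $1\le a\le n\le b$. Replacing $(1,b)$ by $(n,nb)$ if necessary, assume $a\ge2$. Let $B$ be an $a$-subset of $[n]$ containing $1$ and $j$. We have
\[
(\vartheta_1-\vartheta_j)P_{q,k}=P_{q,k}(\vartheta_1-\vartheta_j)+k(x_1^kN_1-x_j^kN_j).
\]
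Apply this to $f\in S_{b-k}$ and evaluate at the point $\one_B$. By Euler's identity, the result is $a+q(b-k)+qk=0$ times $((\vartheta_1-\vartheta_j)f)(\one_B)$. So the functional on $S_b$ given by
\[
\varphi(f)=\sum_{|B|=a,\ 1\in B}\ \sum_{j\in B}\big((\vartheta_1-\vartheta_j)f\big)(\one_B)
\]
descends to $(R_{n,q})_b$. It is positive on $x_1^b$, and it is invariant under the stabilizer $\mathfrak S_{n-1}$ of $1$. However, $R_n^{\mathfrak S_{n-1}}=\C[x_1]/(x_1^n)$ vanishes in degree $b$. Thus $R_{n,q}\not\cong R_n$. By Lemma \ref{semi}(1) and Theorem \ref{HTtheorem}, every graded multiplicity in $R_{n,q}$ is at least the corresponding one in $R_n$. Hence $\dim R_{n,q}>n!$.
\end{proof}

\section{Hyperplane arrangements and the staircase basis}\label{basis}
We now delete the coordinate hyperplanes of $\cA$ one at a time. For $q=0$, this filtration appears in \cite{HHMPT} and \cite{ACKMR}. The new feature for $q\ne0$ is that each deletion shifts a weight.

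\subsection{Colon spaces as deformed Solomon--Terao spaces}
For $s\in[n]$, let $\cA'$ denote the arrangement $\cA$ in the $n-1$ variables other than $x_s$, and let $w'$ be $w$ with its $s$th entry omitted.

\begin{lemma}\label{deletion}
For $s\in C\subseteq[n]$, there is an exact sequence
\[
\ST_{q,w+q\varepsilon_s}(\cA_{C\setminus\{s\}})\xrightarrow{\ \times x_s\ }\ST_{q,w}(\cA_C)\xrightarrow{\ x_s=0\ }\ST_{q,w'}(\cA')\longrightarrow0.
\]
\end{lemma}
\begin{proof}
The first map is well defined because $x_s\der(\cA_{C\setminus\{s\}})\subseteq\der(\cA_C)$ and $\delta_{q,w}(x_sg)=x_s\delta_{q,w+q\varepsilon_s}(g)$.

For $g\in\der(\cA_C)$, let $\bar g$ be obtained by omitting $g_s$ and setting $x_s=0$. Since $x_s\mid g_s$ and $(x_i-x_s)\mid(g_i-g_s)$, we have $\bar g\in\der(\cA')$ and $\delta_{q,w}(g)|_{x_s=0}=\delta_{q,w'}(\bar g)$. The map $g\mapsto\bar g$ sends $v_k$ to $v_k$, so it is onto $\der(\cA')$ by \eqref{free}. This identifies the cokernel of the first map with $\ST_{q,w'}(\cA')$.
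\end{proof}

Call $(q,w)$ \textit{non-resonant} if $\sum_{i\in B}w_i+qb\ne0$ for every non-empty $B\subseteq[n]$ and every integer $b\ge|B|$.

\begin{theorem}\label{artin}
Let $(q,w)$ be non-resonant. Then the staircase monomials give a basis of $\ST_{q,w}(\cA)$. For $0\le s\le n$, the image of $x_{[s]}S$ in this space is spanned by the staircase monomials divisible by $x_{[s]}$, and
\[
\{f\in S:x_{[s]}f\in\delta_{q,w}(\der(\cA))\}=\delta_{q,w+q\one_{[s]}}\big(\der(\cA_{[n]\setminus[s]})\big).
\]
\end{theorem}
\begin{proof}
We induct on $n$, the case $n=0$ being trivial. Put $T_s=\ST_{q,w+q\one_{[s]}}(\cA_{[n]\setminus[s]})$. For $f\in S_d$, the vector $(f,\ldots,f)$ lies in $\der(\cA_\emptyset)$, and $\delta_{q,w+q\one}$ sends it to $(\sum_iw_i+q(n+d))f$. Therefore $T_n=0$.

For $1\le r\le n$, Lemma \ref{deletion} identifies the cokernel of $x_r:T_r\to T_{r-1}$ with a space of the same kind as $T_0$ in the variables other than $x_r$. Its parameters are again non-resonant. By induction it is spanned by the set $\mathcal M_r$ of staircase monomials in those $n-1$ variables. Hence $T_s$ is spanned by
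\begin{equation}\label{spanning}
\bigcup_{r>s}x_{s+1}\cdots x_{r-1}\cdot\mathcal M_r.
\end{equation}
The set $x_1\cdots x_{r-1}\cdot\mathcal M_r$ consists of the staircase monomials in $n$ variables whose first zero exponent is in position $r$. Taking $s=0$, we see that the $n!$ staircase monomials span $T_0$. They are a basis by Lemma \ref{lowerbound}.

For general $s$, multiplication by $x_{[s]}$ maps the spanning set \eqref{spanning} bijectively to the basis elements divisible by $x_{[s]}$. So the map $T_s\to T_0$ has the stated image and is injective. Its injectivity is the displayed equality.
\end{proof}

Taking $w=\one$ and using Lemma \ref{transfer} gives the following. The last statement is the case $q=1$, because $\sum_i x_i^{k+1}\partial_i(x_{[n]}f)=x_{[n]}P_{1,k}(f)$.

\begin{corollary}
If $q\notin\Bad_n$, then the staircase monomials give a basis of $R_{n,q}$. In particular, the monomials $x^a$ with $1\le a_i\le n+1-i$ give a basis of Wood's quotient.
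\end{corollary}

\subsection{The groups \texorpdfstring{$G(m,p,n)$}{G(m,p,n)}}
Let $p$ divide $m$, and let $W=G(m,p,n)$. Put
\[
R_{W,q}=S\Big/\Big(\sum_{k\ge1}P_{q,mk}(S)+(x_1\cdots x_n)^{m/p}S\Big),
\]
so that $R_{W,0}$ is the coinvariant ring of $W$. When $p=1$ and $q\notin\Bad_n$, the proof below shows that the last summand may be omitted.

\begin{theorem}\label{wreath}
If $q\notin\Bad_n$, then $R_{W,q}\cong R_{W,0}$ as graded $W$-modules.
\end{theorem}
\begin{proof}
Put $y_i=x_i^m$. The subspace being divided out respects the decomposition $S=\bigoplus_c x^c\,\C[y_1,\ldots,y_n]$, where $c$ ranges over $\{0,\ldots,m-1\}^n$. On the summand indexed by $c$, the operator $P_{q,mk}$ acts as
\[
\sum_i y_i^k\,(w_i+mq\,y_i\partial_{y_i}),\qquad w_i=1+qc_i.
\]
The multiples of $(x_1\cdots x_n)^{m/p}$ in this summand correspond to the multiples of $y_B$, where $B=\{i:c_i<m/p\}$. Relabel the variables so that $B=[s]$.

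Since $q\notin\Bad_n$, the pair $(mq,w)$ is non-resonant and satisfies the hypothesis of Lemma \ref{transfer}. The operator $\Gamma$ preserves monomial ideals. By Theorem \ref{artin}, this summand of $R_{W,q}$ has a basis consisting of $x^c$ times the staircase monomials in $y$ that are not divisible by $y_B$.

The Hilbert series of $R_{W,q}$ is therefore the same for all $q\notin\Bad_n$. These parameters include $0$ and all transcendental numbers. By Lemma \ref{semi}(1), every graded multiplicity takes its minimum value at each of them.
\end{proof}

\section{Two sets of variables}\label{twosets}
Let $z_i=(x_i,y_i)$ be pairs of independent variables, let $S^{(2)}=\C[z_1,\ldots,z_n]$, and put $E_i=x_i\partial_{x_i}+y_i\partial_{y_i}$. Following \cite{BBT}, let $DR_{n,q}$ be the quotient of $S^{(2)}$ by the images of the operators
\[
\sum_{i=1}^n f(z_i)(1+qE_i),\qquad f\in\C[x,y]\text{ a monomial of positive degree}.
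\]
By Weyl's theorem on polarized power sums, $DR_{n,0}$ is the diagonal coinvariant ring. Haiman \cite{Ha02} proved that it has dimension $(n+1)^{n-1}$ and bigraded Frobenius characteristic $\nabla e_n$.

Set $N_i=1+qE_i$ and $v_f=(f(z_1),\ldots,f(z_n))$. Let $K^{(2)}_j\subseteq S^{(2)}\otimes\bigwedge^j\C^n$ be the $S^{(2)}$-span of the wedges $v_{f_1}\wedge\cdots\wedge v_{f_j}$, where the $f_r$ are monomials of positive degree. As before, let $\delta=\sum_iN_i\otimes\iota_i$.

\begin{lemma}\label{complex2}
The pair $(K^{(2)}_\bullet,\delta)$ is a complex of bigraded $\mathfrak S_n$-modules. If $1+qk\ne0$ for all integers $k\ge1$, then its zeroth homology is isomorphic to $DR_{n,q}$.
\end{lemma}
\begin{proof}
We have $\sum_i f(z_i)E_i(v_g)=\deg(g)\,v_{fg}$. So \eqref{differential} holds with $v_{k_r}$, $k_s$ and $v_{k_r+k_s}$ replaced by $v_{f_r}$, $\deg f_s$ and $v_{f_rf_s}$. This proves the first statement. For the second, $\Gamma=N_1\cdots N_n$ is invertible and satisfies $\Gamma f(z_i)N_i=N_if(z_i)\Gamma$, so the proof of Lemma \ref{transfer} applies.
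\end{proof}

The module $K^{(2)}_1$ is not free, so acyclicity at $q=0$ needs a new argument. We adapt Haiman's use of Koszul complexes on the Hilbert scheme, adding one extra point to play the role of the origin.

\begin{lemma}\label{acyclic2}
For $q=0$, the complex $K^{(2)}_\bullet$ is acyclic.
\end{lemma}
\begin{proof}
Let $X=X_{n+1}$, with its points labeled $z_0,z_1,\ldots,z_n$. Evaluation at each $z_i$ is a map $\mathcal T\to\mathcal O_X$. Let $\mathcal E$ be the kernel of evaluation at $z_0$. It is a direct summand of $\mathcal T$ of rank $n$, with projection $f\mapsto f-f(z_0)$. Consider the map
\[
\tau:\mathcal E\to\mathcal O_X,\qquad f\mapsto f(z_1)+\cdots+f(z_n).
\]
At a point of $X$ with $z_i\ne z_0$, we can choose a polynomial equal to $1$ at $z_i$ and to $0$ at the other points of the support, so $\tau$ does not vanish there. By Theorem \ref{haiman}(1), the zero locus of $\tau$ has codimension $(2n+2)-(n+2)=n$. As $X$ is Cohen--Macaulay, the Koszul complex $\bigwedge^\bullet\mathcal E$ of $\tau$ is acyclic.

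Each $\bigwedge^j\mathcal E$ is a direct summand of $\mathcal T^{\otimes j}$, so it has no higher cohomology by Theorem \ref{haiman}(2). By descending induction on $j$, neither does the image of $\bigwedge^j\mathcal E\to\bigwedge^{j-1}\mathcal E$. Hence the complex of global sections $H^0(X,\bigwedge^\bullet\mathcal E)$ is acyclic.

It remains to identify this complex. Put $\widetilde S=\C[z_0,\ldots,z_n]$. Evaluation at $z_1,\ldots,z_n$ gives a map $\mathcal E\to\mathcal O_X^n$, which is an isomorphism on the dense open set where the points are distinct. It therefore embeds $H^0(X,\bigwedge^j\mathcal E)$ in $\widetilde S\otimes\bigwedge^j\C^n$, and turns the differential into $\sum_i\iota_i$. By the surjectivity in Theorem \ref{haiman}(2), the image is the $\widetilde S$-span of the wedges of the vectors $(f(z_i)-f(z_0))_{i\in[n]}$ with $f\in\C[x,y]$. By Taylor expansion at $z_0$, these vectors span the same $\widetilde S$-module as the vectors $(g(z_i-z_0))_{i\in[n]}$, where $g$ is a monomial of positive degree. In the coordinates $z_0,z_1-z_0,\ldots,z_n-z_0$, the complex of global sections is thus $\C[z_0]\otimes_\C K^{(2)}_\bullet$. The lemma follows.
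\end{proof}

\begin{theorem}\label{diagonal}
If $q$ is transcendental, then $DR_{n,q}\cong DR_{n,0}$ as bigraded $\mathfrak S_n$-modules. In particular, $DR_{n,q}$ has dimension $(n+1)^{n-1}$ and bigraded Frobenius characteristic $\nabla e_n$.
\end{theorem}
\begin{proof}
In each bidegree, $K^{(2)}_\bullet$ is a family of finite-dimensional complexes defined over $\mathbb Q$. By Lemmas \ref{acyclic2} and \ref{semi}, the multiplicities in $H_0$ are minimal both at $0$ and at $q$, so they agree. Now apply Lemma \ref{complex2}.
\end{proof}

The group $GL_2$ acts on $DR_{n,q}$, since it commutes with each $E_i$. The bigrading records its character, so the two spaces in Theorem \ref{diagonal} are also isomorphic as $\mathfrak S_n\times GL_2$-modules.

\section{Conclusion}\label{conclusion}
For one set of variables and $W=\mathfrak S_n$, we have found exactly which parameters change the coinvariant space. We have not computed $R_{n,q}$ at those parameters. When $q$ is not of the form $-1/k$, Lemmas \ref{transfer} and \ref{complex} show that the excess is accounted for by the higher homology of $K_\bullet$, and it would be interesting to know its character.

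The conjecture of \cite{BBT} is not settled here in full. We do not treat $\mathfrak S_n$ in three or more sets of variables, or $G(m,p,n)$ with $m>1$ in two or more. Lemma \ref{complex2} holds for any number of sets of variables, with the same proof. For $\mathfrak S_n$, the conjecture would therefore follow from the vanishing of $H_1$ at $q=0$, which is a question in commutative algebra. Our proof of this vanishing relies on properties special to the plane.

Finally, Theorem \ref{diagonal} does not identify the exceptional parameters in two sets of variables. Setting the $y_i$ to zero shows that for $n\ge2$ they include $\Sing_n$, and we do not know whether there are others.

\begin{thebibliography}{99}
\bibitem{AMMN} T. Abe, T. Maeno, S. Murai and Y. Numata, \emph{Solomon--Terao algebra of hyperplane arrangements}, J. Math. Soc. Japan 71 (2019).
\bibitem{ABR} R. Adin, F. Brenti and Y. Roichman, \emph{Descent representations and multivariate statistics}, Trans. Amer. Math. Soc. 357 (2005).
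\bibitem{ACKMR} R. Angarone, P. Commins, T. Karn, S. Murai and B. Rhoades, \emph{Superspace coinvariants and hyperplane arrangements}, Adv. Math. (2025), arXiv:2404.17919.
\bibitem{BBT} F. Bergeron, N. Borie and N. M. Thi\'ery, \emph{Deformed diagonal harmonic polynomials for complex reflection groups}, Proceedings of FPSAC 2011.
\bibitem{BGW} F. Bergeron, A. Garsia and N. Wallach, \emph{Harmonics for deformed Steenrod operators}, Proceedings of FPSAC 2010.
\bibitem{Bh} S. Bhattacharya, \emph{The superspace coinvariant ring of type B}, arXiv preprint (2025).
\bibitem{Br} J. Brian\c con, \emph{Description de $\mathrm{Hilb}^n\,\C\{x,y\}$}, Invent. Math. 41 (1977).
\bibitem{DM} M. D'Adderio and L. Moci, \emph{On a conjecture of Hivert and Thi\'ery about Steenrod operators}, J. Algebra 354 (2012).
\bibitem{FF} B. L. Feigin and D. B. Fuchs, \emph{Homology of the Lie algebra of vector fields on the line}, Funct. Anal. Appl. 14 (1980).
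\bibitem{Fu} W. Fulton, \emph{Young Tableaux}, Cambridge University Press, 1997.
\bibitem{GS} A. Garsia and D. Stanton, \emph{Group actions on Stanley--Reisner rings and invariants of permutation groups}, Adv. Math. 51 (1984).
\bibitem{Ha01} M. Haiman, \emph{Hilbert schemes, polygraphs and the Macdonald positivity conjecture}, J. Amer. Math. Soc. 14 (2001).
\bibitem{Ha02} M. Haiman, \emph{Vanishing theorems and character formulas for the Hilbert scheme of points in the plane}, Invent. Math. 149 (2002).
\bibitem{HHMPT} M. Harada, T. Horiguchi, S. Murai, M. Precup and J. Tymoczko, \emph{A filtration on the cohomology rings of regular nilpotent Hessenberg varieties}, Math. Z. 298 (2021).
\bibitem{HT} F. Hivert and N. M. Thi\'ery, \emph{Deformation of symmetric functions and the rational Steenrod algebra}, in Invariant Theory in All Characteristics, CRM Proc. Lecture Notes 35 (2004).
\bibitem{Ko} B. Kostant, \emph{Lie algebra cohomology and the generalized Borel--Weil theorem}, Ann. of Math. 74 (1961).
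\bibitem{OT} P. Orlik and H. Terao, \emph{Arrangements of Hyperplanes}, Springer, 1992.
\bibitem{RW} B. Rhoades and A. Wilson, \emph{The Hilbert series of the superspace coinvariant ring}, Forum Math. Pi 12 (2024).
\bibitem{ST} L. Solomon and H. Terao, \emph{A formula for the characteristic polynomial of an arrangement}, Adv. Math. 64 (1987).
\bibitem{Wood97} R. M. W. Wood, \emph{Differential operators and the Steenrod algebra}, Proc. London Math. Soc. 75 (1997).
\bibitem{Wood98} R. M. W. Wood, \emph{Problems in the Steenrod algebra}, Bull. London Math. Soc. 30 (1998).
\end{thebibliography}
\end{document}
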